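\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nbc}{\mathbf{nbc}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\ini}{In}

\title[The annihilator of an Orlik-Solomon ideal]{A short proof of the presentation of the annihilator of an Orlik-Solomon ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denham and Yuzvinsky found generators and relations for the annihilator of the Orlik-Solomon ideal of a matroid. We give a short, self-contained proof of their theorem over an arbitrary commutative ring. The relations are written in closed form, and their leading terms show that no others are needed. The proof uses neither the linearity of the resolution of the annihilator nor any count of Betti numbers.
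\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the module dual to the Orlik-Solomon (OS) algebra of a simple matroid. The OS algebra is a quotient $E/I$ of an exterior algebra, and its dual is isomorphic to the annihilator $I^0$ of $I$. Eisenbud, Popescu and Yuzvinsky \cite{EPY} showed that this module has a linear free resolution over $E$, and Denham and Yuzvinsky \cite{DY} made the beginning of the resolution explicit. Their result has three parts. Certain products $z(T)$ of linear forms, indexed by the $\nbc$-bases, are a Gr\"obner basis of $I^0$ \cite[Theorem 3.3]{DY}. Two explicit families of linear relations among them form a basis of the relation space, and so present $I^0$ \cite[Theorem 5.7]{DY}. Finally, the auxiliary elements that occur in these relations are expanded in terms of the $z(T)$ \cite[Proposition 5.10]{DY}.

The relations are the hard part. In \cite{DY} they are constructed from trees of ordered bases, and their completeness is proved by comparing their number with a Betti number of the initial ideal. The comparison needs the linearity theorem of \cite{EPY}. That theorem depends on a flat degeneration, the shellability of the broken circuit complex, the Eagon-Reiner theorem \cite{ER}, and the passage from polynomial to exterior resolutions \cite{AAH}. The later treatment of linearity in \cite{KR} also goes through the face ideal of the broken circuit complex. Zharkov \cite{Zh} proved by induction that flags span the dual of the OS algebra (see also \cite{SV}), and Denham and Udanshive \cite{DU} recently described the annihilator as an intersection of powers of linear ideals. We do not know of another proof of the theorem on relations.

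Here we prove all three parts using only the Leibniz rule and the basic exchange properties of matroids. For each $\nbc$-base $T$ and each $j$ that is not an internally active element of $T$, we write one relation that expresses $e_jz(T)$ through smaller terms. The products $e_Wz(T)$ that cannot be rewritten in this way have distinct leading monomials, so there are no further relations. This argument replaces all of the homological input. A closed formula replaces the construction of the trees and the induction along them.

The generators, the relations and the identities of Section 2 come from \cite{DY}, as do the ideas behind Lemma \ref{leading} and the first assertion of Lemma \ref{transversal}. Two other known facts are reproved, each in a few lines. One is the duality between $\nbc$-monomials and their flags, due to Szenes \cite{Sz} (see also \cite{BV,CF}). The other is Crapo's decomposition by internal activity \cite{Cr}, which also underlies the shelling of the broken circuit complex \cite{Bj}. Rewriting by leading terms is the usual method of Gr\"obner basis theory. Our contribution is to index the relations by activity, write them in closed form, and deduce their completeness directly. The application to quadratic OS algebras in \cite[Section 4]{DY} does not depend on the presentation, and we do not revisit it.

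Section 2 collects the identities needed in $E$. Section 3 treats the generators of $I^0$. In Section 4 we obtain the relations and then check that they are exactly those of \cite{DY}.

\section{Pure elements}

Let $R$ be a commutative ring with $1\neq0$, and let $E$ be the exterior algebra over $R$ on $e_1,\ldots,e_n$. For $U\subset[n]=\{1,\ldots,n\}$, let $e_U$ be the product of the $e_i$, $i\in U$, in increasing order, and put $\overline U=[n]\setminus U$. We often omit the braces around singletons.

We order subsets, and with them monomials, degree-lexicographically: $U<V$ if $|U|<|V|$, or if $|U|=|V|$ and the least element of the symmetric difference lies in $U$. Replacing an element by a smaller one lowers a set. Adjoining a set disjoint from both $U$ and $V$ preserves their order, and taking complements reverses it. The largest monomial of a nonzero $f\in E$ is denoted by $\ini(f)$.

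Let $\partial$ be the graded derivation of $E$ with $\partial e_i=1$ for all $i$. If $i\in B$, then applying $\partial$ to $e_ie_B=0$ gives
\begin{equation}\label{same}
e_i\,\partial e_B=e_B.
\end{equation}
If $B$ and $B'$ are disjoint, $i\in B$ and $j\in B'$, then substituting \eqref{same} into $\partial(e_Be_{B'})=(\partial e_B)e_{B'}+(-1)^{|B|}e_B\,\partial e_{B'}$ gives
\begin{equation}\label{join}
\partial e_{B\cup B'}=\pm(e_i-e_j)\,\partial e_B\,\partial e_{B'}.
\end{equation}
In particular $\partial e_D$ is divisible by $e_i-e_j$ for any distinct $i,j\in D$. By induction it is {\em pure}, that is, a product of linear forms.

For a partition $\pi$ of $[n]$ put $z(\pi)=\prod_{B\in\pi}\partial e_B$. This pure element is defined up to sign and has degree $n-|\pi|$. A {\em transversal} of $\pi$ is a set with exactly one element in each part.

\begin{lemma}\label{partition}
Let $\pi$ be a partition of $[n]$.
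\begin{enumerate}
\item We have $z(\pi)=\sum_V\pm e_{\overline V}$, where $V$ runs over the transversals of $\pi$.
\item If $i$ and $j$ lie in the same part, then $(e_i-e_j)z(\pi)=0$.
\item If $i$ and $j$ lie in different parts, then $(e_i-e_j)z(\pi)=\pm z(\pi')$, where $\pi'$ is obtained by merging these two parts.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand the product. For (2) and (3), move the factors involving $i$ and $j$ to the front, and apply \eqref{same} and \eqref{join} respectively.
\end{proof}

\section{Generators of $I^0$}

Fix a simple matroid of rank $\ell$ on $[n]$, with closure operator $\cl$. Its OS ideal $I$ is generated by the $\partial e_D$ with $D$ dependent, and $I^0=\{f\in E\mid fI=0\}$. A {\em broken circuit} is a set $C\setminus\min C$, where $C$ is a circuit. A set is $\nbc$ if it contains no broken circuit. Such a set is independent, and its subsets are $\nbc$. We write $\nbc_\ell$ for the set of $\nbc$-bases. Every nonempty $\nbc$-set $U$ satisfies
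\begin{equation}\label{min}
\min\cl(U)=\min U,
\end{equation}
since a smaller $c\in\cl(U)$ would be the least element of a circuit in $U\cup c$.

\begin{lemma}\label{leading}
If $f\in I^0$ is nonzero and $\ini(f)=e_{\overline U}$, then $U$ is $\nbc$.
\end{lemma}

\begin{proof}
Suppose that $U\supset C\setminus c$, where $C$ is a circuit and $c=\min C$. The element $h=e_{U\setminus(C\setminus c)}\,\partial e_C$ of $I$ has the term $\pm e_U$. Any other term is $\pm e_V$, where $V$ arises from $U$ by replacing a larger element with $c$. Then $\overline V>\overline U$, so $e_{\overline V}$ does not occur in $f$. Hence the coefficient of $e_{[n]}$ in $fh$ is, up to sign, the leading coefficient of $f$. This contradicts $fh=0$.
\end{proof}

An ordered base $U=(u_1,\ldots,u_\ell)$ defines the flats $F_i=\cl\{u_i,\ldots,u_\ell\}$, with $F_{\ell+1}=\emptyset$. Let $\pi(U)$ be the partition of $[n]$ into the sets $F_i\setminus F_{i+1}$, $1\leq i\leq\ell$. Its $i$th part contains $u_i$.

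\begin{lemma}\label{transversal}
Let $U$ be an $\nbc$-base, listed in any order. Then $z(\pi(U))\in I^0$. If $u_i$ is smaller than all later entries of $U$, then $u_i$ is the least element of its part, and it belongs to every $\nbc$-transversal of $\pi(U)$.
\end{lemma}

\begin{proof}
Every transversal $V$ is independent, because its element in the $i$th part lies outside the flat $F_{i+1}$, which contains the later ones. So a dependent set $D$ has two elements $j,j'$ in one part. Then $e_j-e_{j'}$ divides $\partial e_D$ and annihilates $z(\pi(U))$, which proves the first assertion.

The independent set $V\cap F_i$ has $\ell-i+1$ elements, so it spans $F_i$. If $V$ is $\nbc$, two applications of \eqref{min} give $u_i=\min F_i=\min(V\cap F_i)$.
\end{proof}

List $T\in\nbc_\ell$ in increasing order, and put $z(T)=\pm z(\pi(T))$, with the sign fixed by $e_Tz(T)=e_{[n]}$. Up to sign, these are the generators of \cite{DY}. By Lemma \ref{transversal}, $z(T)$ lies in $I^0$, and $T$ is the only $\nbc$-transversal of $\pi(T)$. Lemmas \ref{partition}(1) and \ref{leading} therefore give
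\begin{equation}\label{dual}
\ini(z(T))=e_{\overline T},\qquad e_{T'}z(T)=0\quad\text{for }T'\in\nbc_\ell,\ T'\neq T.
\end{equation}

An element $t$ of a base $T$ is (internally) {\em active} if $t=\min([n]\setminus\cl(T\setminus t))$, that is, if no base results from exchanging $t$ for a smaller element. The other elements of $T$ are {\em passive}. Let $\act(T)\subset T$ be the set of active elements.

\begin{lemma}\label{activity}
Every $\nbc$-set $U$ lies in exactly one base $T$ such that $T\setminus U\subset\act(T)$. This base is $\nbc$.
\end{lemma}

\begin{proof}
The least base $T$ containing $U$ satisfies $T\setminus U\subset\act(T)$. If $T$ contained a broken circuit $C\setminus\min C$, each element of that broken circuit could be exchanged for $\min C$. These elements would be passive, so they would all lie in $U$, which is impossible.

Now suppose that two distinct bases $T,T'$ have the stated property. Let $t$ be the largest element of their symmetric difference, say $t\in T$. Then $t\notin U$, so $t$ is active in $T$. But the exchange axiom gives $t'\in T'\setminus T$ for which $(T\setminus t)\cup t'$ is a base, and $t'<t$. This is a contradiction.
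\end{proof}

\begin{theorem}\label{generators}
The set $Z=\{z(T)\mid T\in\nbc_\ell\}$ is a Gr\"obner basis of $I^0$. The products $e_Wz(T)$, with $T\in\nbc_\ell$ and $W\subset\act(T)$, form an $R$-basis of $I^0$. In particular $Z$ generates $I^0$.
\end{theorem}

\begin{proof}
By \eqref{dual}, the leading term of $e_Wz(T)$ is $\pm e_{\overline{T\setminus W}}$. By Lemma \ref{activity}, the sets $T\setminus W$ run through the $\nbc$-sets exactly once. So the products are linearly independent, and by Lemma \ref{leading} every nonzero $f\in I^0$ has the same leading monomial as one of them. This is the Gr\"obner property. Subtracting a multiple of that product lowers $\ini(f)$, so by induction the products span $I^0$.
\end{proof}

\section{Relations among the generators}

Let $P$ be the free left $E$-module on symbols $g_T$, $T\in\nbc_\ell$, placed in degree zero. Let $K$ be the kernel of the surjection $\phi\colon P\to I^0$ given by $\phi(g_T)=z(T)$. Its component $K_1$ of degree one is the {\em relation space}. We shall define $r(T,j)\in K_1$ for each $T\in\nbc_\ell$ and each $j\in[n]\setminus\act(T)$.

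If $j\notin T$, let $t$ be the element of $T$ in the same part of $\pi(T)$ as $j$. By Lemma \ref{transversal} it is the least element of that part, so $t<j$. Put
\begin{equation}\label{second}
r(T,j)=(e_j-e_t)g_T.
\end{equation}
This lies in $K$ by Lemma \ref{partition}(2).

Next let $b\in T$, and write $S=T\setminus b=\{s_1<\cdots<s_{\ell-1}\}$. For $1\leq i\leq\ell$ put
\begin{gather*}
S(b,i)=(s_1,\ldots,s_{i-1},b,s_i,\ldots,s_{\ell-1}),\\
X^i=\cl\{s_i,\ldots,s_{\ell-1}\},\qquad B_i=\cl(X^i\cup b)\setminus X^i.
\end{gather*}
Thus $B_i$ is the part of $\pi(S(b,i))$ containing $b$. Let $z_i=\pm z(\pi(S(b,i)))$, with the sign fixed by $e_Se_bz_i=e_{[n]}$. Lemma \ref{partition}(2) gives
\begin{equation}\label{normal}
e_Se_cz_i=e_{[n]}\qquad\text{for all }c\in B_i.
\end{equation}
If $S\cup c\in\nbc_\ell$, put $g_{S,c}=\epsilon\,g_{S\cup c}$, where $e_Se_c=\epsilon\,e_{S\cup c}$. Otherwise put $g_{S,c}=0$.

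\begin{lemma}\label{expansion}
If $s_1,\ldots,s_{i-1}$ are smaller than $b$, then $z_i=\sum_{c\in B_i}\phi(g_{S,c})$.
\end{lemma}

\begin{proof}
Each element of $S$ is smaller than all later entries of $S(b,i)$. By Lemma \ref{transversal}, every $\nbc$-transversal of $\pi(S(b,i))$ has the form $S\cup c$ with $c\in B_i$. By \eqref{dual} and \eqref{normal}, the difference of the two sides is then annihilated by $e_{T'}$ for all $T'\in\nbc_\ell$. This difference lies in $I^0$ and has degree $n-\ell$, so it is zero by Lemma \ref{leading}.
\end{proof}

Now suppose that $b$ is passive, which means that $\min B_1<b$. Let $k$ be the largest index with $\min B_k<b$. Since $B_\ell=\{b\}$, we have $k<\ell$. Put $a=\min B_k$ and $s=s_k$. By \eqref{min}, the least element of $\cl(X^k\cup b)$ is $s$ or $b$. This flat contains $a$, which is smaller than $b$ and different from $s$. Hence
\begin{equation}\label{order}
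s<a<b=\min B_{k+1}.
\end{equation}
Define
\begin{equation}\label{first}
r(T,b)=(e_b-e_s)\sum_{c\in B_{k+1}}g_{S,c}\;-\;(e_a-e_s)\sum_{c\in B_k}g_{S,c}.
\end{equation}

\begin{lemma}\label{relation}
The element $r(T,b)$ lies in $K$.
\end{lemma}

\begin{proof}
Since $s_k<b$, Lemma \ref{expansion} applies to $i=k$ and $i=k+1$. So the claim is that
\begin{equation}\label{twoterm}
(e_b-e_s)z_{k+1}=(e_a-e_s)z_k.
\end{equation}
The lists $S(b,k)$ and $S(b,k+1)$ differ by transposing the adjacent entries $b$ and $s$. Merging the parts that contain $b$ and $s$ therefore gives the same partition for both. As $a\in B_k$, Lemma \ref{partition}(3) shows that the two sides of \eqref{twoterm} agree up to sign. By \eqref{normal}, left multiplication by $e_S$ takes both to $e_{[n]}$, so they are equal.
\end{proof}

\begin{theorem}\label{presentation}
The relations $r(T,j)$, for $T\in\nbc_\ell$ and $j\in[n]\setminus\act(T)$, generate the $E$-module $K$ and form an $R$-basis of the relation space $K_1$.
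\end{theorem}

\begin{proof}
Order the $R$-basis $\{e_Wg_T\}$ of $P$ by declaring that $e_Wg_T$ is larger than $e_{W'}g_{T'}$ if $W>W'$, or if $W=W'$ and $T<T'$. The largest term of $r(T,j)$ is $\pm e_jg_T$. For \eqref{second} this holds because $t<j$, and for \eqref{first} it follows from \eqref{order}. In particular the $r(T,j)$ are linearly independent over $R$.

Let $K'\subset K$ be the submodule they generate, and call $e_Wg_T$ {\em reduced} if $W\subset\act(T)$. If $e_Wg_T$ is not reduced, choose $j\in W\setminus\act(T)$. Then
$$
e_{W\setminus j}\,r(T,j)=\pm e_Wg_T+\text{smaller terms}.
$$
By induction, every $x\in P$ is congruent modulo $K'$ to an $R$-linear combination of reduced terms. If $x\in K$, this combination also lies in $K$, so it is zero by Theorem \ref{generators}. Thus $K=K'$. Since the $r(T,j)$ have degree one, they span $K_1$ over $R$.
\end{proof}

The presentation is now complete. It remains to compare it with the one in \cite[Theorem 5.7]{DY}. The relations \eqref{second} are those called there relations of the second kind. Those of the first kind are defined as follows.

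For an $\nbc$-set $S$ of size $\ell-1$, consider the lists $S(c,i)$ with $S\cup c\in\nbc_\ell$. Such a list is {\em early} if $s_1,\ldots,s_{i-1}<c$, and {\em neat} if each entry is the least element of its part in $\pi(S(c,i))$. The graph $\mathfrak t(S)$ has an edge $\{a,b\}$, $a\neq b$, whenever for some $k$ the lists $S(a,k)$ and $S(b,k+1)$ are early and neat and $\cl(X^k\cup a)=\cl(X^k\cup b)$. The relation attached to this edge is
\begin{equation}\label{old}
(e_b-e_{s_k})\,z(\pi(S(b,k+1)))=\pm(e_a-e_{s_k})\,z(\pi(S(a,k))),
\end{equation}
with the sign that makes it valid, and with both elements $z(\pi)$ expanded in $Z$.

\begin{proposition}\label{comparison}
The edges of the graphs $\mathfrak t(S)$ correspond bijectively to the pairs $(T,b)$ with $T\in\nbc_\ell$ and $b$ passive in $T$, by $T=S\cup b$. The relation attached to an edge is $\pm r(T,b)$.
\end{proposition}

\begin{proof}
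For any $S$ and $b$ we have $B_1\supset\cdots\supset B_\ell$. Indeed, $c\in B_{i+1}$ implies $b\in\cl(X^{i+1}\cup c)$, whence $c\notin X^i$. Given an edge, neatness says that $\min B_{k+1}=b$ and $\min B_k=a\neq b$. So $b$ is passive, and $k$ and $a$ are the ones chosen for \eqref{first}.

Conversely, let $b$ be passive in $T$, and choose $k$ and $a$ as for \eqref{first}. Since $a\in B_k$, we have $\cl(X^k\cup a)=\cl(X^k\cup b)$ and $\pi(S(a,k))=\pi(S(b,k))$. The lists $S(a,k)$ and $S(b,k+1)$ are early by \eqref{order}. They are neat, because $a=\min B_k$ and $b=\min B_{k+1}$, while Lemma \ref{transversal}, applied to $S(b,k)$ and $S(b,k+1)$, covers the entries from $S$. In particular $S\cup a$ is the least transversal of $\pi(S(b,k))$. Thus $\ini(z_k)=e_{\overline{S\cup a}}$, and $S\cup a$ is $\nbc$ by Lemma \ref{leading}. So $\{a,b\}$ is an edge. Its relation \eqref{old} is \eqref{twoterm}, whose expansion in $Z$ is $r(T,b)$.
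\end{proof}

Hence Theorem \ref{presentation} proves \cite[Theorem 5.7]{DY} with the same relations. Lemma \ref{expansion} applies to every early list, so it supplies all the expansions of \cite[Proposition 5.10]{DY}.

\begin{example}
Take the matroid of rank $3$ on $[8]$ whose lines with more than two points are $1234$, $167$, $258$, $378$ and $456$, and let $S=\{1,3\}$. The $\nbc$-bases containing $S$ are the sets $S\cup b$ with $b\in B_1=\{5,6,7,8\}$, and $b$ is passive unless $b=5$. We have $B_2=\{6\}$ for $b=6$, and $B_2=\{7,8\}$ for $b=7,8$. Writing $y=g_{135}+g_{136}+g_{137}+g_{138}$, formula \eqref{first} gives
\begin{align*}
r(136,6)&=(e_6-e_1)g_{136}-(e_5-e_1)y,\\
r(137,7)&=(e_7-e_1)(g_{137}+g_{138})-(e_5-e_1)y,\\
r(138,8)&=(e_8-e_3)g_{138}-(e_7-e_3)(g_{137}+g_{138}).
\end{align*}
The pairs $\{a,b\}$ are $\{5,6\}$, $\{5,7\}$ and $\{7,8\}$. They are the edges of the tree $\mathfrak t(S)$ drawn in \cite[Example 5.8]{DY}.
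\end{example}

\end{document}
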